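\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Toeplitz flows and model sets in arbitrary schemes]
{Toeplitz flows and model sets\\ in arbitrary cut and project schemes}
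\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We transfer binary Toeplitz flows to proper model sets in any given
  aperiodic cut and project scheme, and we determine all simplices of
  invariant measures that occur for a given measure $b$ of the boundary of
  the window. In particular, for $b>0$, an ergodic extension of the torus is
  isomorphic to the uniquely ergodic hull of such a model set if and only if
  its entropy is less than $b\log 2$. If the internal group is $\R^m$ with
  $m\geq 2$, the window can be chosen homeomorphic to a ball.
\end{abstract}

\maketitle

\section{Introduction}

The ergodic theory of a model set is governed by the boundary of its window.
If this boundary is a null set, the hull is uniquely ergodic and measurably
isomorphic to the torus of the underlying cut and project scheme (CPS)
\cite{Sch}. If it has measure $b>0$, in the natural normalisation, the entropy
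is at most $b\log 2$, as shown by Huck and Richard \cite{HR}. Much of what is
known beyond this bound comes from examples. Many of them are due to a theorem
of Baake, J\"ager and Lenz \cite[Thm.~1]{BJL}: a binary Toeplitz sequence is a
proper model set whose internal group is its odometer, and $b$ is the limiting
density of its non-periodic positions.

In that theorem, the scheme is dictated by the sequence, and other schemes
have needed separate constructions. In Euclidean schemes, J\"ager, Lenz and
Oertel \cite{JLO} found windows that attain the entropy bound, while Fuhrmann,
Glasner, J\"ager and Oertel \cite{FGJO} found irregular windows with zero
entropy and a unique invariant measure. For countable, not necessarily Abelian
groups and compact internal groups, Cortez, Drewlo, G\'omez and J\"ager
\cite{CDGJ} extended the correspondence of \cite{BJL} and built examples with
exactly $k$ ergodic measures. Drewlo \cite{Dr} realised every entropy in
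$[0,\log 2)$ over any metric compactification of a residually finite amenable
group.

Here, we stay with Abelian groups and describe everything that can occur.
Theorem~\ref{t.transfer} in Section~\ref{s.main} extends the theorem of
\cite{BJL} to all aperiodic schemes. Each Toeplitz flow has a counterpart in
each scheme, with the same simplex of invariant measures, and with boundary
measure and entropy multiplied by a common factor. Our main result,
Theorem~\ref{t.main}, then classifies the invariant measures of proper model
sets, for each scheme and each possible $b>0$. Below the entropy $b\log 2$
there is no further obstruction, and at this entropy there is a single
possibility. All of this can be achieved with topological balls as windows
when the internal group is $\R^m$ with $m\geq 2$. Among the consequences is a
Jewett--Krieger theorem for model sets with a sharp entropy condition
(Section~\ref{s.cons}).

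The proofs draw on several known ideas. The transfer
(Section~\ref{s.transfer}) uses an almost continuous form of Dye's theorem,
known for single transformations \cite{HK,Roy,dJS}, and the invariance of
relative entropy under orbit equivalence \cite{RW,Av}. We prove the versions
that we need. The coding in Section~\ref{s.toeplitz} follows the ideas of
Williams \cite{Wil}, Furstenberg and Weiss \cite{FW}, and Downarowicz and
Lacroix \cite{DL}. The last paper already provides almost one-to-one models of
$\Z$-actions with the same invariant measures, and faces of simplices were
realised by topological systems in \cite{Do,FH}. What we add at this step is
the exact control of the irregularity, down to the entropy bound. The
classification is completed in Section~\ref{s.class}, and Section~\ref{s.ball}
constructs the balls, in the spirit of Osgood's curves \cite{Os}.

\section{Setting and main results}\label{s.main}

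We begin with model sets; see \cite{BLM,FGJO} for background. A CPS
$(G,H,\cL)$ consists of second countable locally compact Abelian groups $G,H$
and a lattice $\cL\subseteq G\times H$ that projects injectively onto a
subgroup $L$ of $G$, and onto a dense subgroup $\varGamma$ of $H$. We write its
elements as $(l,l^\star)$. \emph{Throughout, $G$ is non-compact and the scheme
is aperiodic}, meaning that $l\mapsto l^\star$ is injective. Then $H$ is not
discrete. The Haar measures $\lambda$ on $G$ and $\theta$ on $H$ are normalised
so that $\cL$ has covolume one, and we fix an invariant metric on $H$. A subset
of $H$ is \emph{regular} if its boundary is a null set. A non-empty compact
window $W\subseteq H$ is \emph{proper} if $W=\overline{\inte(W)}$, and
\emph{irredundant} if $W+t=W$ forces $t=0$.

The action $g\cdot[s,t]=[s-g,t]$ of $G$ on the torus $\T=(G\times H)/\cL$ is
free, minimal and uniquely ergodic. We identify $t\in H$ with $[0,t]$, so that
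$l\cdot t=t+l^\star$ for $l\in L$. For $z\in\T$, put
\[
  \Lambda_z(W)\,=\,\{g\in G\mid g\cdot z\in W\} .
\]
Thus $\Lambda_0(W)$ is the usual cut and project set. For compact
$K\subseteq H$, the space
\[
  Y_K\,=\,\{(z,\Lambda)\mid z\in\T,\ \Lambda\subseteq\Lambda_z(K)\}
\]
is compact when point sets carry the Chabauty--Fell topology, and $G$ acts on
it by $g\cdot(z,\Lambda)=(g\cdot z,\Lambda-g)$. For a proper window $W$, call
$z$ \emph{generic} if $\Lambda_z(\partial W)=\varnothing$. Let
$X_W\subseteq Y_W$ be the closure of the set of pairs $(z,\Lambda_z(W))$ with
generic $z$. This system is minimal. If $W$ is irredundant, forgetting $z$ is a
conjugacy onto the hull of any generic model set $\Lambda_z(W)$. Generic points
are residual and $G\times H\to\T$ is a local homeomorphism. Hence, for $t\in H$
and $\Lambda\subseteq L$, we have $(t,\Lambda)\in X_W$ if and only if $t$ lies
in the closure of the open set
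\begin{equation}\label{e.fibre}
  \{t'\in H\mid t'+l^\star\in\inte(W)\text{ for }l\in E\cap\Lambda,\
   t'+l^\star\notin W\text{ for }l\in E\setminus\Lambda\}
\end{equation}
for every finite $E\subseteq L$. We call $W$ \emph{full} if, for almost every
$z$, all sets between $\Lambda_z(\inte(W))$ and $\Lambda_z(W)$ occur in the
fibre of $X_W$ over $z$.

A \emph{system over $\T$} is a standard Borel $G$-space $X$ with an equivariant
Borel map $\pi\colon X\to\T$. Its invariant probability measures form the set
$\cM(X)$, which carries the weak-$*$ topology when $X$ is a compact dynamical
system. For closed faces $\cF_i\subseteq\cM(X_i)$, we write $\cF_1\cong\cF_2$
if there are invariant Borel sets that carry all measures of $\cF_1$ and of
$\cF_2$, respectively, and an equivariant Borel bijection between them that
commutes with the maps to $\T$ and induces a homeomorphism $\cF_1\to\cF_2$. In
particular, corresponding measures then define isomorphic systems.

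A \emph{colouring} of $X$ is a Borel map $\kappa$ from $\pi^{-1}(B)$ to a
finite set, where $B\subseteq H$ is a relatively compact Borel set. For compact
$A\subseteq G$, let
$\kappa^A(x)=(\kappa(g\cdot x))_{g\in A\cap\Lambda_{\pi(x)}(B)}$. With
$\Ent$ denoting Shannon entropy and $(A_n)$ a van Hove sequence, we put
\[
  h(\nu)\,=\,\sup_\kappa\,\limsup_{n\to\infty}
  \frac{\Ent_\nu(\kappa^{A_n}\,|\,\pi)}{\lambda(A_n)}
  \qquad\text{and}\qquad h(\cF)\,=\,\sup_{\nu\in\cF}h(\nu).
\]
For $G=\Z^d$ or $\R^d$, this is the usual entropy, because $\T$ has entropy
zero and the colourings generate $X$ over $\T$. By the variational principle,
$h(\cM(X_W))$ is then the topological entropy of $X_W$.

Next, let $1=p_0<p_1<\dots$ be integers with $p_\ell\mid p_{\ell+1}$, and let
$\varOmega=\varprojlim\Z/p_\ell\Z$ be the corresponding odometer, with Haar
measure $\mu$. We view $\Z$ as a subgroup of $\varOmega$, and $\omega\bmod p$
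as an integer in $[0,p)$. For a finite alphabet $\cA$, the space
$Z_\cA=\varOmega\times\cA^\Z$ carries the map
$(\omega,x)\mapsto(\omega+1,\sigma x)$, where $\sigma$ is the left shift. We
write $Z$ for $Z_{\{0,1\}}$, and use the symbol $\cong$ for systems over
$\varOmega$ as well. For a sequence $\xi$, let $\Per(p,\xi)$ be the set of $k$
such that $\xi$ is constant on $k+p\Z$. We call $\xi$ a \emph{Toeplitz sequence
over $\varOmega$} if $\bigcup_\ell\Per(p_\ell,\xi)=\Z$. Its \emph{irregularity}
is
\[
  \irr(\xi)\,=\,1-\lim_{\ell\to\infty}
  \#\bigl(\Per(p_\ell,\xi)\cap[0,p_\ell)\bigr)/p_\ell ,
\]
and $Z_\xi$ denotes the orbit closure of $(0,\xi)$. If $(p_\ell)$ is a period
structure of $\xi$, then $Z_\xi$ is conjugate to the Toeplitz flow of $\xi$.

\begin{thm}\label{t.transfer}
  Let $(G,H,\cL)$ be an aperiodic CPS, let $\xi$ be a non-periodic binary
  Toeplitz sequence over $\varOmega$, and let $\beta\leq\theta(H)$ be a
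  positive real number. Then there are a proper irredundant window $W$ and an
  affine homeomorphism $\iota\colon\cM(Z_\xi)\to\cM(X_W)$ such that
  \[
    \theta(\partial W)\,=\,\beta\,\irr(\xi)\qquad\text{and}\qquad
    h(\iota\rho)\,=\,\beta\,h(\rho)\quad\text{for all }\rho\in\cM(Z_\xi).
  \]
  Moreover, there is an orbit equivalence $\Phi$ from an open set of measure
  $\beta$ in $H$ to $\varOmega$ such that the fibres of $X_W$ over $t$ and of
  $Z_\xi$ over $\Phi(t)$ are homeomorphic for almost every $t$.
\end{thm}

Every proper window satisfies $\theta(\partial W)<\theta(H)$. So the following
result covers all irregular proper windows.

\begin{thm}\label{t.main}
  Let $(G,H,\cL)$ be an aperiodic CPS and let $0<b<\theta(H)$.
  \begin{enumerate}
  \item[(a)] Let $K\subseteq H$ be compact, and let $\cF$ be a non-empty closed
    face of $\cM(Y_K)$ with $h(\cF)<b\log 2$. Then there is a proper
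    irredundant window $W$ with $\theta(\partial W)=b$ and
    $\cM(X_W)\cong\cF$.
  \item[(b)] Conversely, let $W$ be a proper window with
    $\theta(\partial W)=b$. Then $\cM(X_W)$ is a closed face of $\cM(Y_W)$, and
    $h(\cM(X_W))\leq b\log 2$. Equality holds if and only if $W$ is full, and
    then $\cM(X_W)\cong\cM(Y_K)$ for every compact $K$ of measure $b$. Full
    irredundant windows with $\theta(\partial W)=b$ exist.
  \item[(c)] If $H=\R^m$ with $m\geq 2$, the windows in {\rm (a)} and the full
    windows in {\rm (b)} can be chosen homeomorphic to a closed ball.
  \end{enumerate}
\end{thm}

\section{Transfer of Toeplitz flows}\label{s.transfer}

A \emph{piecewise translation} is an injective map $\psi$ from an open subset
of $H$ to $H$ such that $\psi(t)-t$ is locally constant with values in
$\varGamma$. Partitions are understood up to null sets. Note that the members
of a partition of a regular open set into open sets are regular. We use two
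elementary facts.
\begin{enumerate}
\item[(P1)] An open set of finite measure can be partitioned into finitely many
  open sets whose measures are prescribed, subject to having the right sum.
\item[(P2)] If $U,U'$ are regular open sets of the same finite measure, some
  piecewise translation maps almost all of $U$ onto almost all of $U'$.
\end{enumerate}
For (P1), note that every open set has a countable partition into open sets of
arbitrarily small measure. Distribute such pieces without exceeding the
prescribed measures, and repeat with ever finer partitions of the rest. For
(P2), run through all $\gamma\in\varGamma$. Each time, translate
$U\cap(U'-\gamma)$ by $\gamma$, and remove the closures of this set and of its
image from $U$ and $U'$. The remainders $U_\infty,U'_\infty$ have equal
measure. The continuous function $t\mapsto\theta(U_\infty\cap(U'_\infty-t))$
vanishes on $\varGamma$, so its integral $\theta(U_\infty)^2$ is zero.

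A \emph{tower} of height $p$ on an open set $D$ consists of an open \emph{base}
$B$ and piecewise translations $\psi_0=\mathrm{id}_B,\psi_1,\dots,\psi_{p-1}$,
each defined on almost all of $B$, whose images are disjoint and partition $D$.
These images are the \emph{levels}, the sets $\{\psi_i(t)\mid 0\leq i<p\}$ are
the \emph{columns}, and the maps $\psi_{i'}\psi_i^{-1}$ are the
\emph{transitions}. A tower $(\chi_j)$ of height $q$ on $B$ \emph{refines}
$(\psi_i)$ to the tower of height $pq$ whose map with index $i+pj$ is
$\psi_i\chi_j$.

\begin{lem}\label{l.towers}
  Let $D\subseteq H$ be non-empty, open, regular and relatively compact. After
  passing to a subsequence of $(p_\ell)$, there are towers of heights $p_\ell$
  on $D$, each refining the previous one, a Borel set $D_0$ of full measure in
  $D$ with $(D_0+\varGamma)\cap\overline{D}=D_0$, and a homeomorphism $\Phi$
  from $D_0$ onto an invariant Borel set $\varOmega_0\subseteq\varOmega$ of
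  full measure, with the following properties.
  \begin{enumerate}
  \item[(i)] Each $t\in D_0$ lies in level $\Phi(t)\bmod p_\ell$ of the
    $\ell$-th tower, and these levels form a neighbourhood base at $t$. The map
    $\Phi$ sends $\theta|_D/\theta(D)$ to $\mu$.
  \item[(ii)] For $t\in D_0$, there is a bijection $k\mapsto l(t,k)$ from $\Z$
    to $\Lambda_t(D)$ with $\Phi(t+l(t,k)^\star)=\Phi(t)+k$. For fixed $t,k$
    and large $\ell$, the transition from the level of $t$ to the level $k$
    steps higher is the translation by $l(t,k)^\star$. In particular,
    $l(\cdot,k)$ is locally constant.
  \item[(iii)] Suppose that $D$ is an open cube in $H=\R^m$, and let
    $\varepsilon_0>0$ and $q_\ell=p_{\ell+1}/p_\ell$. We can arrange that all
    bases are open cubes and that there are sets $J_\ell\subseteq[0,q_\ell)$
    with $\sum_\ell\#J_\ell/q_\ell<\varepsilon_0$ as follows. The maps $\chi_j$
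    with $j\notin J_\ell$ that refine the $\ell$-th tower are translations, and
    their images have disjoint closures contained in the base of that tower.
  \end{enumerate}
\end{lem}

All cubes and boxes in this paper are parallel to the axes.

\begin{proof}
  Let $(\psi_i)$ be a tower of height $p$ on $D$ with base $B$, let
  $E\subseteq\varGamma$ be finite, and let $\varepsilon>0$. We claim that, for
  every large $q$, it has a refinement of height $pq$ for which all $t$ outside
  a set of measure $\varepsilon$ are \emph{good}. By this we mean that the
  level of $t$ has diameter less than $\varepsilon$ and that, for all
  $\gamma\in E$ with $t+\gamma\in D$, the translation by $\gamma$ is a
  transition from this level to a level of the same tower.

  As $\varGamma$ is amenable, its orbit relation on $B$ is, up to a null set,
  an increasing union of finite Borel equivalence relations \cite{CFW}. Choose
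  one of them such that, for $t$ outside a set of measure $\varepsilon/3$, the
  base points of the columns of $t$ and $t+\gamma$ are equivalent whenever
  $\gamma\in E$ and $t+\gamma\in D$. Partition a Borel transversal according to
  the shapes of the classes and use inner regularity. This gives finitely many
  compact sets $C_a$ of diameter less than $\varepsilon$ and finite sets
  $S_a\subseteq\varGamma$ such that $t+S_a$ is the class of $t$ for
  $t\in C_a$. The sets $C_a+s$ with $s\in S_a$ are disjoint and cover $B$ up to
  measure $\varepsilon/(3p)$, and we may assume that each $\psi_i$ is a
  translation near each of them. Enlarge the $C_a$ to regular open sets $U_a$
  of diameter less than $\varepsilon$ such that the $U_a+s$ are still disjoint
  subsets of $B$ on which all $\psi_i$ are translations.

  By (P1), cut each $U_a$ into open pieces $V$ of measure $\theta(B)/q$ and one
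  smaller remainder. The sets $V+s$ with $s\in S_a$ will be levels of a tower
  on $B$, and we cut the rest of $B$ into further levels of the same measure.
  Take one of the sets $V+s$ as the base. For each piece $V\subseteq U_a$,
  choose a piecewise translation $\chi$ from the base to $V$ by (P2), namely a
  translation if the base is one of the $V+s$. Use the maps $\chi+s$ with
  $s\in S_a$ as maps $\chi_j$, and reach the remaining levels by (P2). In the
  refined tower, all transitions between the levels $\psi_i(V+s)$ that belong
  to one piece $V$ are translations. So almost every $t$ is good if it lies
  outside the set of measure $\varepsilon/3$ above and its base point lies in
  some $(C_a\cap V)+s$. For large $q$, the remainders are negligible, and the
  claim follows.

  In the setting of (iii), we take as pieces $V$ open cubes of volume
  $\theta(B)/q$ with disjoint closures in $U_a$. For large $q$, they fill $U_a$
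  up to an arbitrarily small measure. After small perturbations, all of them
  are $\varGamma$-translates of each other, and all the maps $\chi$ can be
  chosen as translations. The indices of the remaining levels form $J_\ell$.

  Now start from the tower of height one and apply the claim repeatedly, with
  summable $\varepsilon$, with sets $E$ that increase to $\varGamma$, and with
  heights from the given sequence. Almost every $t\in D$ lies in a column of
  each tower, and its level indices define a point $\Phi(t)\in\varOmega$. The
  levels of a tower have equal measure, so $\Phi$ sends $\theta|_D/\theta(D)$
  to $\mu$. Let $D_0$ be the set of $t\in D$ such that $t+\varGamma$ avoids
  $\partial D$ and every $t'\in(t+\varGamma)\cap D$ lies in a column of each
  tower, is good at all late steps, and has $\Phi(t')\notin\Z$. By the
  Borel--Cantelli lemma, $D_0$ has full measure. Property (i) follows, and it
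  shows that $\Phi$ is a homeomorphism from $D_0$ onto its image, which is a
  Borel set.

  If $t,t'\in D_0$ lie in levels $i,i'$ of one column, they stay in a common
  column of all later towers, and $\Phi(t')=\Phi(t)+i'-i$. By goodness, this
  applies eventually to every $t'\in(t+\varGamma)\cap D$. Conversely, let
  $k\in\Z$. As $\Phi(t)\notin\Z$, the column of $t$ eventually contains a point
  $k$ levels above $t$. This proves (ii) and the invariance of $\varOmega_0$.
\end{proof}

Fix such a map $\Phi$. For a system $X$ over $\T$, put $X'=\pi^{-1}(D_0)$ and
$Sx=l(\pi(x),1)\cdot x$. With the map $\Phi\circ\pi$, this is a $\Z$-system
over $\varOmega$, which we call the \emph{transfer} of $X$. The $S$-orbits are
the traces of the $G$-orbits on $X'$, and $G\cdot D_0$ has full measure in
$\T$. So $X'$ is a cross section, and the usual correspondence gives an affine
bijection $\nu\mapsto\nu'$ from $\cM(X)$ to $\cM(X')$, characterised by
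\begin{equation}\label{e.palm}
  \int_X\,\sum_{g\,:\,g\cdot x\in X'}u(g,g\cdot x)\dd\nu(x)
  \,=\,\theta(D)\int_{X'}\int_G u(g,y)\dd\lambda(g)\dd\nu'(y)
\end{equation}
for Borel functions $u\geq0$. Equivariant maps over $\T$ restrict to
equivariant maps over $\varOmega$. Conversely, the latter extend uniquely along
$G$-orbits.

\begin{lem}\label{l.transfer}
  We have $h(\nu)=\theta(D)\,h(\nu')$, where $h(\nu')$ is the entropy of $S$.
  Moreover, the map
  \[
    \Psi(t,\Lambda)\,=\,\bigl(\Phi(t),(1_\Lambda(l(t,k)))_{k\in\Z}\bigr)
  \]
  identifies the transfer of $Y_{\overline D}$ with
  $\varOmega_0\times\{0,1\}^\Z$, and $\nu\mapsto\nu'$ is then a homeomorphism
  from $\cM(Y_{\overline D})$ onto $\cM(Z)$.
\end{lem}

\begin{proof}
  Any relatively compact set is covered by finitely many
  $\varGamma$-translates of $D$. So any colouring is determined by finitely
  many translates of a colouring of $\pi^{-1}(D)$, and it suffices to consider
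  colourings $\kappa$ of this set, with $r$ colours, say. Disintegrate $\nu'$
  into measures $\nu_t$ with $t\in D_0$. Their translates $\nu_z$ disintegrate
  $\nu$ over $\T$. For $N\in\N\cup\{\infty\}$, put
  \[
    I_N(t)\,=\,\Ent_{\nu_t}\bigl(\kappa\,\big|\,
    \kappa\circ S^{-k},\ 1\leq k<N+1\bigr).
  \]
  Order $\Lambda_z(D)$ along the $S$-orbit. For finite $N$, the chain rule
  gives
  \[
    \sum_{g\in A\cap\Lambda_z(D)}I_\infty(g\cdot z)\,\leq\,
    \Ent_{\nu_z}(\kappa^A)\,\leq\,
    \sum_{g\in A\cap\Lambda_z(D)}I_N(g\cdot z)\,+\,n_A(z)\log r ,
  \]
  where $n_A(z)$ counts the points of $A\cap\Lambda_z(D)$ that have one of
  their $N$ predecessors outside $A$. By \eqref{e.palm}, the mean of $n_A$ is
  at most
  $\sum_{k=1}^N\int_D\lambda\bigl(A\setminus(A-l(t,-k))\bigr)\dd\theta(t)$. For
  $A=A_n$, this is $o(\lambda(A_n))$ by dominated convergence. Integrate over
  $z$, divide by $\lambda(A_n)$, and let first $n$ and then $N$ tend to
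  infinity. We find that $\Ent_\nu(\kappa^{A_n}\,|\,\pi)/\lambda(A_n)$ tends to
  $\int_D I_\infty\dd\theta$. This is $\theta(D)$ times the entropy of the
  process $(\kappa\circ S^k)$ relative to $\varOmega$. As $\varOmega$ has
  entropy zero, the supremum over $\kappa$ is $\theta(D)h(\nu')$.

  By Lemma~\ref{l.towers}, $\Psi$ is an equivariant homeomorphism. Take
  $u(g,y)=\phi(g)1_C(\Psi y)$ in \eqref{e.palm}, with a cylinder set
  $C\subseteq Z$ and a continuous $\phi\geq0$ of compact support and integral
  one. The integrand on the left is then bounded and continuous on
  $\pi^{-1}(G\cdot D_0)$, and this set carries all invariant measures. So
  $\nu\mapsto\nu'$ is a continuous bijection between compact spaces.
\end{proof}

Call a map $Z\to Z$ over $\varOmega$ a \emph{relabelling} if each coordinate of
the image is a constant or a copy of a coordinate of the argument, where these
choices depend measurably on $\omega$. An equivariant relabelling acts
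continuously on $\cM(Z)$. Indeed, the preimage of a cylinder set is a countable
union of sets $B_j\times C_j$, with disjoint Borel sets
$B_j\subseteq\varOmega$ and clopen sets $C_j$. All invariant measures project
to $\mu$, so this union can be approximated by clopen sets uniformly on
$\cM(Z)$.

For a proper window $W$ and $t\in H$, let
$\cP_W(t)=\{\Lambda\cap\Lambda_t(\partial W)\mid(t,\Lambda)\in X_W\}$ be the
set of \emph{boundary patterns}. It determines the fibre of $X_W$ over $t$.

\begin{lem}\label{l.patterns}
  Let $W,W'$ be proper windows whose boundaries agree up to a null set, and let
  $r\geq0$. Suppose that, for almost every $t$, we have
  $\cP_W(t)\subseteq\cP_{W'}(t)$, and that each element of $\cP_{W'}(t)$
  differs from some element of $\cP_W(t)$ in at most $r$ points. Then
  $\cM(X_W)\cong\cM(X_{W'})$.
\end{lem}

\begin{proof}
  Choose $D\supseteq W\cup W'$ and pass to $Z$ by Lemma~\ref{l.transfer}. Keep
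  the coordinates that belong to $\partial W$, and give the others the values
  prescribed by $W'$. Over an invariant set of full measure, this relabelling
  embeds the transfer of $X_W$ into that of $X_{W'}$. Its image $V$ has closed
  fibres $V_\omega$. Consider the set of $(\omega,x)$ such that $x_{[-k,k]}$ is
  not the restriction of an element of $V_\omega$. An orbit in the transfer of
  $X_{W'}$ visits this set at most $r(2k+1)$ times. By Poincar\'e recurrence,
  it is null for all invariant measures of that system, and these are therefore
  carried by $V$. So the relabelling induces a continuous bijection of the two
  simplices.
\end{proof}

\begin{lem}\label{l.marker}
  For every proper window $W\neq H$, there is a regular proper window $W_1$,
  disjoint from $W$, such that $W\cup W_1$ is irredundant. The windows $W$ and
  $W\cup W_1$ have the same boundary measure and, almost everywhere, the same
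  boundary patterns. In particular, $\cM(X_W)\cong\cM(X_{W\cup W_1})$.
\end{lem}

\begin{proof}
  Fix $t_0\notin W$ and put $V_0=W$. Given a compact set
  $V_{k-1}\not\ni t_0$, choose a non-empty, relatively compact open set $O_k$
  within distance $1/(3k)$ of $t_0$ that avoids $V_{k-1}\cup\{t_0\}$. The
  restrictions to $O_k$ of the translates of $1_{V_{k-1}}$ form a totally
  bounded subset of $L^1(O_k)$. The indicator functions of the regular proper
  subsets of $O_k$ do not, since $\theta$ has no atoms. So one of these
  subsets, $B_k$ say, differs from each $(V_{k-1}+t)\cap O_k$ by a set of
  positive measure. Put $V_k=V_{k-1}\cup B_k$.

  If $t$ has distance at least $1/k$ from $0$, then $B_k+t$ misses $O_k$, so
  $\theta(V_k\triangle(V_k+t))>0$. This function of $t$ is continuous and equals
  $2\theta(V_k)$ outside a compact set. Hence it has a lower bound $m_k>0$ for
  all these $t$. Choose the later sets so small that
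  $\sum_{j>k}\theta(O_j)<m_k/2$ for all $k$. Then
  $W_1=\{t_0\}\cup\bigcup_kB_k$ is regular and proper, and no $t\neq0$ preserves
  $W\cup W_1$. If $t+\varGamma$ avoids $\partial W_1$, the boundary patterns at
  $t$ agree by \eqref{e.fibre}. Now apply Lemma~\ref{l.patterns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.transfer}]
  By (P1), there is a set $D$ as in Lemma~\ref{l.towers} with
  $\theta(D)=\beta$. For $a\in\{0,1\}$, let $O_a$ be the union, over all
  $\ell$, of the levels $i$ of the $\ell$-th tower with $i\in\Per(p_\ell,\xi)$
  and $\xi_i=a$. These two open sets are disjoint and non-empty, so
  \begin{equation}\label{e.window}
    W\,=\,\overline{O_1}
  \end{equation}
  is a proper window that misses $O_0$. If $i\notin\Per(p_\ell,\xi)$, both
  symbols occur on $i+p_\ell\Z$, at positions that are periodic at a later
  stage. So level $i$ meets both $O_0$ and $O_1$. By Lemma~\ref{l.towers}(i), a
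  point $t\in D_0$ thus lies in $\partial W$ if and only if
  $\Phi(t)\bmod p_\ell\notin\Per(p_\ell,\xi)$ for all $\ell$. This gives
  $\theta(\partial W)=\beta\,\irr(\xi)$.

  Next, fix $t\in D_0$, a finite set $E\subseteq\Z$ and $y\in\{0,1\}^E$. Let
  $\ell$ be so large that Lemma~\ref{l.towers}(ii) applies to all $k\in E$, and
  let $Q$ be the level of $t$ in the $\ell$-th tower. We claim that the
  following statements are equivalent.
  \begin{enumerate}
  \item[(1)] For some $t'\in Q$ and all $k\in E$, the point $t'+l(t,k)^\star$
    lies in $\inte(W)$ if $y_k=1$, and outside $W$ if $y_k=0$.
  \item[(2)] For some integer $n\equiv\Phi(t)\bmod p_\ell$ and all $k\in E$, we
    have $\xi_{n+k}=y_k$.
  \end{enumerate}
  In (1), the set of such $t'$ is open, so we may take $t'\in D_0$. Then
  $n=\Phi(t')\bmod p_{\ell'}$ satisfies (2) for large $\ell'$, by the
  description of $\partial W$ above. Given (2), choose $\ell'\geq\ell$ with
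  $n+E\subseteq\Per(p_{\ell'},\xi)$. Then any $t'\in D_0$ in level
  $n\bmod p_{\ell'}$ of the $\ell'$-th tower satisfies (1).

  Together with \eqref{e.fibre}, the claim shows that
  \begin{equation}\label{e.identify}
    \Psi\bigl((X_W)'\bigr)\,=\,Z_\xi\cap\bigl(\varOmega_0\times\{0,1\}^\Z\bigr).
  \end{equation}
  The remaining assertions follow from Lemma~\ref{l.transfer}, and
  Lemma~\ref{l.marker} makes the window irredundant without affecting them.
\end{proof}

\begin{remark}
  For $G=\Z$ and $H=D=\varOmega$, the partitions into cylinder sets can serve
  as towers. Then $\Phi$ is the identity and \eqref{e.window} is the window of
  \cite[Thm.~1]{BJL}. \exend
\end{remark}

\section{Toeplitz flows with prescribed irregularity}\label{s.toeplitz}

Let $\cM=\cM(Z_\cA)$, with the metric
$d(\nu,\rho)=\sum_j2^{-j}|\nu(C_j)-\rho(C_j)|$ for an enumeration $(C_j)$ of the
cylinder sets. The entropy of $\nu$ equals that of its marginal on $\cA^\Z$, so
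it is upper semicontinuous on $\cM$. Let $p$ be one of the $p_\ell$, and let
$k=\omega\bmod p$. The \emph{$p$-blocks} of $(\omega,x)$ are the words of $x$ on
the intervals $[jp-k,(j+1)p-k)$. The one with $j=0$ is the \emph{central}
block $w_p(\omega,x)$. Invariance implies that
\begin{equation}\label{e.uniform}
  k\text{ is uniformly distributed and independent of }w_p,
  \text{ for every }\nu\in\cM .
\end{equation}
For $w\in\cA^p$, let $e(w)\in\cM$ be the measure for which all $p$-blocks
equal $w$.

\begin{lem}\label{l.blocks}
  Let $\cF$ be a non-empty closed face of $\cM$, and let $p\to\infty$ along
  $(p_\ell)$.
  \begin{enumerate}
  \item[(a)] The measures $\bar\nu_p=\int e(w_p)\dd\nu$ tend to $\nu$,
    uniformly in $\nu\in\cM$.
  \item[(b)] For every open $\cU\supseteq\cF$, we have
    $\nu(e(w_p)\notin\cU)\to0$, uniformly in $\nu\in\cF$.
  \item[(c)] If $h(\cF)<s$, there is an open convex set $\cU\supseteq\cF$ such
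    that, for large $p$, at most $\exp(sp)$ words $w\in\cA^p$ satisfy
    $e(w)\in\cU$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{e.uniform}, the pair $(k,w_p)$ has the same law under $\nu$ and
  $\bar\nu_p$. For large $p$, it decides membership of a given cylinder set
  unless $k$ is within a bounded distance of $0$ or $p$. This proves (a).

  If (b) fails, the laws of $e(w_p)$ under suitable measures in $\cF$
  accumulate at a probability measure $P$ on $\cM$ with
  $P(\cM\setminus\cU)>0$. By (a), the barycentre of $P$ lies in $\cF$. Some
  closed convex set disjoint from $\cF$ has positive $P$-measure. So this
  barycentre is a convex combination that gives positive weight to a point
  outside $\cF$, which is impossible for a face.

  For (c), choose $\varepsilon>0$ such that $h<s$ on the
  $2\varepsilon$-neighbourhood of $\cF$, and let $\cU$ be the
  $\varepsilon$-neighbourhood. Let $\cG$ be the set of words in question, which
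  we may assume to be non-empty. Define $\rho\in\cM$ by filling the $p$-blocks
  independently with uniformly distributed words from $\cG$. Then
  $\bar\rho_p\in\cU$ by convexity. For large $p$, part (a) gives
  $p^{-1}\log\#\cG=h(\rho)<s$.
\end{proof}

\begin{thm}\label{t.toeplitz}
  Let $0<c<1$, and let $\cF$ be a non-empty closed face of $\cM(Z_\cA)$ with
  $h(\cF)<c\log2$. Then there is a binary Toeplitz sequence $\xi$ over
  $\varOmega$ with $\irr(\xi)=c$ and $\cM(Z_\xi)\cong\cF$.
\end{thm}

\begin{proof}
  For use in Section~\ref{s.ball}, we allow for given sets
  $J_\ell\subseteq[0,q_\ell)$, where $q_\ell=p_{\ell+1}/p_\ell$, with
  $\sum_\ell\#J_\ell/q_\ell<1-c$. For the theorem itself, they may be empty. We
  shall choose lengths $N_n=p_{\ell(n)}$ with $0=\ell(0)<\ell(1)<\dots$. A word
  of length $N_{n+1}$ consists of \emph{sub-blocks} of length $N_n$. The
  sub-block that starts at $\sum_{\ell(n)\leq\ell<\ell(n+1)}j_\ell\,p_\ell$,
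  where $0\leq j_\ell<q_\ell$, is \emph{exceptional} if $j_\ell\in J_\ell$ for
  some $\ell$.

  Choose $\eta\in(0,c)$ with $h(\cF)<(c-\eta)\log2$, and put $a=\log_2\#\cA$.
  Let $r_n=2^{-n}\eta$ and $\delta_n=\delta r_n$, where
  $0<\delta\leq1/(6+4a)$ is so small that
  $c(1+\delta_1)<1-\sum_\ell\#J_\ell/q_\ell$.

  \smallskip\noindent\emph{Good words.}
  Let $\cU_1$ be given by Lemma~\ref{l.blocks}(c) with $s=(c-\eta)\log2$. Given
  an open convex set $\cU_n\supseteq\cF$, let
  $\cG_n=\{w\in\cA^{N_n}\mid e(w)\in\cU_n\}$. By Lemma~\ref{l.blocks}(b), we can
  take $\ell(n)$ so large that
  \begin{equation}\label{e.good}
    \sup_{\nu\in\cF}\nu(w_{N_n}\notin\cG_n)<\delta_n,\qquad
    N_{n-1}/N_n<\delta_n,\qquad
    \sum_{\ell\geq\ell(n)}\#J_\ell/q_\ell<\delta_n/16 .
  \end{equation}
  Further lower bounds on $\ell(n)$ will be imposed below. The set
  \[
    \cU_{n+1}\,=\,\{\rho\in\cM\mid d(\rho,\cF)<1/n,\
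    \rho(w_{N_n}\notin\cG_n)<\delta_n\}
  \]
  is again open and convex, and it contains $\cF$. In each word of
  $\cG_{n+1}$, the proportion of sub-blocks outside $\cG_n$ is less than
  $\delta_n$.

  \smallskip\noindent\emph{The codes.}
  For $n\geq1$, we construct a partition of $[0,N_n)$ into a periodic part
  $P_n$, a coding part $C_n$ and a reserve $R_n$. We also prescribe binary
  symbols on $P_n$ and an injection $\varphi_n\colon\cG_n\to\{0,1\}^{C_n}$. With
  $c_n=1-\#P_n/N_n$, we require that
  \begin{equation}\label{e.sizes}
    c\,(1+\tfrac34\delta_n)\,\leq\,c_n\,\leq\,c\,(1+\delta_n)
    \qquad\text{and}\qquad\#R_n=\lceil r_nN_n\rceil .
  \end{equation}
  A binary word of length $N_n$ is \emph{admissible}, with \emph{message}
  $w\in\cG_n$, if it carries the prescribed symbols on $P_n$ and $\varphi_n(w)$
  on $C_n$. There is no condition on $R_n$. A word is \emph{nearly admissible}
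  if it arises from an admissible one by changing at most one symbol outside
  $P_n$.

  For large $N_1$, choose a partition that satisfies \eqref{e.sizes} and has
  all exceptional positions in $P_1$. Prescribe the symbol $0$ on $P_1$. As
  $\#C_1\geq(c-\eta)N_1$, an injection $\varphi_1$ exists.

  Given stage $n$, let $q=N_{n+1}/N_n$ be large. Choose an integer $f$ such that
  $c_{n+1}=c_n(1-f/q)$ satisfies \eqref{e.sizes}. Then
  $\delta_n/8\leq f/q<\delta_n$. Declare $f$ of the $q$ sub-blocks to be
  \emph{frozen}, including the first, the last and all exceptional ones. Call
  the others \emph{open}. Fill the frozen sub-blocks with nearly admissible
  words, in such a way that each of these words is used and all exceptional
  sub-blocks receive the same word. By \eqref{e.good}, there is room for this
  when $q$ is large. Let $P_{n+1}$ consist of the frozen sub-blocks and the
  copies of $P_n$ in the open ones, with the symbols just described.

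  Choose $R_{n+1}$ among the copies of $R_n$ in the open sub-blocks, and call
  the rest of these copies the \emph{store}. Let $C_{n+1}$ consist of the store
  and the copies of $C_n$ in the open sub-blocks. The size of the store is at
  least
  \[
    (1-\delta_n)r_nN_{n+1}-\tfrac12r_nN_{n+1}-1\,\geq\,
    (\tfrac12r_n-2\delta_n)N_{n+1}\,\geq\,(1+2a)\delta_nN_{n+1}.
  \]
  Let $w=w^1\cdots w^q\in\cG_{n+1}$. If the $j$-th sub-block is open, define
  $\varphi_{n+1}(w)$ on its copy of $C_n$ to be $\varphi_n(w^j)$ if
  $w^j\in\cG_n$, and a fixed value of $\varphi_n$ otherwise. In the store,
  record the set of $j$ with $w^j\notin\cG_n$, together with the words $w^j$
  for these $j$ and for all frozen sub-blocks. The binary logarithm of the
  number of possible records is at most
  $q+2a\delta_nN_{n+1}\leq(1+2a)\delta_nN_{n+1}$. So they fit into the store,
  and $\varphi_{n+1}$ is injective.

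  By construction, all sub-blocks of a nearly admissible word are nearly
  admissible, and at most one of the open ones is not admissible.

  \smallskip\noindent\emph{The Toeplitz sequence.}
  Repeat the symbols on $P_n$ with period $N_n$. These prescriptions are
  consistent, and stage $n+1$ fixes all of $[-N_n,N_n)$. So they define a
  Toeplitz sequence $\xi$ over $\varOmega$. Each $N_n$-block of $(0,\xi)$ lies
  in $[0,N_k)$ or $[-N_k,0)$ for some $k\geq n$, and these are frozen
  sub-blocks at stage $k+1$. Hence the $N_n$-blocks of $(0,\xi)$ are precisely
  the nearly admissible words. Among these words, each position outside $P_n$
  takes both values. So $\Per(N_n,\xi)=P_n+N_n\Z$, and $\irr(\xi)=\lim c_n=c$.

  \smallskip\noindent\emph{Encoding.}
  Let $\varOmega_1$ be the set of $\omega\notin\Z$ with two properties. First,
  for all large $n$, the central $N_n$-block is an open sub-block of the
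  central $N_{n+1}$-block. Second, each $k\in\Z$ lies in a copy of $R_n$ for
  only finitely many $n$. For $\omega\notin\Z$, the central blocks exhaust
  $\Z$, and those of $\omega$ and $\omega+1$ eventually agree up to the shift.
  So $\varOmega_1$ is invariant, and it has full measure by the Borel--Cantelli
  lemma. Let $\cD$ be the invariant set of $(\omega,x)\in Z_\cA$ with
  $\omega\in\varOmega_1$ and $w_{N_n}(\omega,x)\in\cG_n$ for all large $n$. By
  \eqref{e.good}, it carries all measures in $\cF$.

  For $(\omega,x)\in\cD$, write the prescribed symbols and
  $\varphi_n(w_{N_n}(\omega,x))$ on the parts $P_n$ and $C_n$ of the central
  $N_n$-block. For large $n$, these partial words extend each other, and they
  eventually cover each position. So there is a unique $y\in\{0,1\}^\Z$ such
  that, for all large $n$, the word $w_{N_n}(\omega,y)$ is admissible with
  message $w_{N_n}(\omega,x)$. The map $\Theta(\omega,x)=(\omega,y)$ is Borel,
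  equivariant and injective. It takes values in $Z_\xi$, since all admissible
  words occur as blocks of $(0,\xi)$.

  Let $C\subseteq Z$ be a cylinder set. Whether $\Theta(\omega,x)\in C$ is
  decided by $\omega\bmod N_n$ and $w_{N_n}(\omega,x)$, unless a central block
  of some stage $k\geq n$ is frozen or not in $\cG_k$, or the coordinates of $C$
  do not all lie in the parts $P_n$ and $C_n$ of the central block. The
  probability of these events tends to zero uniformly on $\cF$. Hence
  $\Theta_*\colon\cF\to\cM(Z_\xi)$ is continuous and injective.

  \smallskip\noindent\emph{Decoding.}
  It remains to show that $\Theta_*$ is onto. Let $\nu\in\cM(Z_\xi)$. All
  $N_n$-blocks of points in $Z_\xi$ are nearly admissible. By
  \eqref{e.uniform}, the central $N_n$-block thus fails to be admissible with
  probability at most $(f+1)/q<2\delta_n$. Suppose that the central
  $N_{n+1}$-block is admissible, with message $w$. Again by \eqref{e.uniform},
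  the origin lies in an open sub-block $j$ with $w^j\in\cG_n$, except with
  conditional probability at most $2\delta_n$. In that case, the central
  $N_n$-block has the message $w^j$. By the Borel--Cantelli lemma, for
  $\nu$-almost every $(\omega,y)$, the messages of the central blocks
  eventually exist and extend each other. They define a sequence $x$ with
  $(\omega,x)\in\cD$ and $\Theta(\omega,x)=(\omega,y)$.

  So $\nu=\Theta_*\rho$ for some $\rho\in\cM$ with $\rho(\cD)=1$. Then
  $\rho(e(w_{N_n})\in\cU_n)\to1$. As $\cU_n$ is convex and shrinks to $\cF$, we
  get $d(\bar\rho_{N_n},\cF)\to0$. Lemma~\ref{l.blocks}(a) now gives
  $\rho\in\cF$.
\end{proof}

\begin{remark}\label{r.full}
  We may also run this construction without codes, calling every word
  admissible that carries the prescribed symbols on $P_n$. Then we still have
  $\irr(\xi)=c$. For $\omega\notin\Z$, the fibre of $Z_\xi$ over $\omega$ now
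  contains all sequences with the prescribed symbols at the periodic positions.
  By \eqref{e.identify}, the window \eqref{e.window} of this sequence is full.
  \exend
\end{remark}

\section{Windows with prescribed boundary measure}\label{s.class}

\begin{proof}[Proof of Theorem~\ref{t.main}{\rm (a)} and {\rm (b)}]
  For (a), choose a regular, relatively compact open set $D\supseteq K$ with
  $\theta(D)>b$, and put $c=b/\theta(D)$. Choose $\Phi$ by
  Lemma~\ref{l.towers}, with the dyadic odometer. The face $\cF$ is also a
  closed face of $\cM(Y_{\overline D})$. By Lemma~\ref{l.transfer}, it
  corresponds to a closed face $\cF'$ of $\cM(Z)$ with $h(\cF')<c\log2$.
  Theorem~\ref{t.toeplitz} provides $\xi$ with $\irr(\xi)=c$ and
  $\cM(Z_\xi)\cong\cF'$. Define $W$ by \eqref{e.window}, with the same $\Phi$.
  Then $\theta(\partial W)=b$. By \eqref{e.identify}, the last isomorphism
  extends along $G$-orbits and gives $\cM(X_W)\cong\cF$. Finally, apply
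  Lemma~\ref{l.marker}. In the same way, Remark~\ref{r.full} yields full
  irredundant windows with boundary measure $b$.

  For (b), note that $\cM(X_W)$ is a closed face because $X_W$ is a closed
  invariant subset of $Y_W$. Choose $D\supseteq W$, and put
  $B=\Phi(D_0\cap\partial W)$, so that $\mu(B)=b/\theta(D)$. For
  $\nu\in\cM(X_W)$, disintegrate $\nu'$ over $\varOmega$. Then
  \[
    h(\nu)\,=\,\theta(D)\int_\varOmega
    \Ent_{\nu'_\omega}(x_0\,|\,x_{-1},x_{-2},\dots)\dd\mu(\omega).
  \]
  The integrand vanishes outside $B$ and is at most $\log2$. This gives
  $h(\nu)\leq b\log2$, in accordance with \cite{HR}. By upper semicontinuity,
  some $\nu$ has maximal entropy. If $h(\nu)=b\log2$, the integrand equals
  $\log2$ almost everywhere on $B$. By the chain rule, the coordinates $x_k$
  with $\omega+k\in B$ are then independent and uniformly distributed under
  $\nu'_\omega$, for almost every $\omega$. The fibres of $X_W$ are closed, so
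  $W$ is full. Conversely, if $W$ is full, these product measures define an
  element of $\cM(X_W)$ with entropy $b\log2$.

  Finally, let $W$ be full and $\theta(K)=b$. We may assume that
  $D\supseteq W\cup K$. The set $B'=\Phi(D_0\cap K)$ has the same measure as
  $B$. By ergodicity, there is a Borel bijection
  $\omega\mapsto\omega+k(\omega)$ from almost all of $B$ to almost all of $B'$,
  with $k(\omega)\in\Z$. Move the coordinates that belong to $B$ along this
  bijection, and set all others to zero. This relabelling shows that
  $\cM(X_W)\cong\cM(Y_K)$.
\end{proof}

\section{Windows homeomorphic to a ball}\label{s.ball}

We now change the window along thin corridors. They are placed so that, in
the relevant patterns, at most $2m$ points are affected at a time. We use the
disc theorem \cite[Thm.~3.34]{RS}: two orientation preserving piecewise linear
(PL) embeddings of an $m$-ball into the interior of a connected oriented PL
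$m$-manifold differ by a PL homeomorphism that fixes the boundary pointwise.

\begin{proof}[Proof of Theorem~\ref{t.main}{\rm (c)}]
  In Section~\ref{s.class}, take for $D$ an open cube and choose $\Phi$ as in
  Lemma~\ref{l.towers}(iii), with $\varepsilon_0=1-c$. Use the resulting sets
  $J_\ell$ in the construction of $\xi$, and let $W$ be the window
  \eqref{e.window}.

  \smallskip\noindent\emph{The structure of $W$.}
  Let $\cQ_0=\{D\}$. For $n\geq1$, let $\cQ_n$ be the family of levels with
  index outside $P_n$ in the tower of height $N_n$. Exceptional sub-blocks are
  frozen, so these levels are open cubes, and the transitions between them are
  translations. The non-exceptional sub-blocks give cubes with disjoint
  closures inside each $Q\in\cQ_n$, which we call its \emph{children}. Each
  child belongs to $\cQ_{n+1}$ or is frozen. The complement in $Q$ of the closed
  children is the \emph{background} of $Q$. Up to translation, this arrangement
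  is the same in all $Q\in\cQ_n$.

  The function $1_W$ is constant on each frozen child. It is also constant on
  the background of $Q$, because all exceptional sub-blocks carry the same
  word. Thus $\partial W$ consists of the compact set
  $\varDelta=\bigcap_n\bigcup_{Q\in\cQ_n}Q$, which has measure $b$, and of faces
  of cubes. Choose $d_n>0$ so small that the closed $d_n$-neighbourhoods of the
  cubes in $\cQ_n$, in the maximum norm, are disjoint. For $n\geq1$, they
  should also lie in the parent cubes and avoid the closures of the frozen
  children. By \emph{superposition} of generation $n$, we mean that all cubes of
  $\cQ_n$, together with the objects attached to them, are translated onto one
  of them.

  \smallskip\noindent\emph{Construction of the ball.}
  Inductively, we choose closed boxes $Q^+$ for $Q\in\cQ_n$, and PL
  homeomorphisms $f_n$ of $\R^m$. The box $Q^+$ contains $\overline Q$ in its
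  interior and lies in the $d_n$-neighbourhood of $Q$. After superposition, no
  two faces of these boxes lie in a common hyperplane. The set $A_n=f_n(A_0)$
  meets each $Q^+$ in one half of this box. We start with any suitable $D^+$,
  one half $A_0$ of it, and $f_0=\mathrm{id}$.

  Given stage $n$, enclose each $Q'\in\cQ_{n+1}$ in a preliminary box with the
  properties just listed for boxes. Cut each $Q^+$ with $Q\in\cQ_n$ by a grid of
  hyperplanes parallel to the axes, including those of the faces of $Q^+$ and
  of the preliminary boxes inside it. By a generic choice, the hyperplanes of
  all these grids are distinct after superposition, and none contains a face of
  $Q$ or of one of its children. We make the grid so fine that each cell meets
  the boundary of at most one of these cubes, and never two opposite faces.

  The preliminary boxes and the grid cells outside them tile $Q^+$. Shrink each
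  tile by $\varepsilon$ on all sides, and call the results \emph{bricks}. The
  brick around $Q'\in\cQ_{n+1}$ is the box $(Q')^+$, and the other bricks are
  called \emph{ordinary}. The \emph{corridor} $T(Q)$ is the complement of the
  bricks in $Q^+$. For small $\varepsilon$, the boxes $(Q')^+$ have the required
  properties, and the following holds after superposition of generation $n$.
  \begin{enumerate}
  \item[(C1)] Each point lies in at most $m$ of the corridors $T(Q)$ with
    $Q\in\cQ_n$.
  \item[(C2)] The background and each frozen child contain non-empty open sets
    that avoid these corridors and the $d_{n+1}$-neighbourhoods of the cubes in
    $\cQ_{n+1}$.
  \end{enumerate}
  For (C1), note that a point is $\varepsilon$-close to at most one hyperplane
  in each of the $m$ directions.

  For an ordinary brick $B$, the set $W\cap B$ is empty, all of $B$, a smaller
  box that shares a vertex with $B$, or the closure of the complement of such a
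  box. In the last two cases, the pair $(B,W\cap B)$ is PL homeomorphic to a box
  with one of its halves. For each brick $B\subseteq Q^+$, we can therefore
  choose a small box $B'\subseteq\inte(Q^+)$ and an orientation preserving PL
  homeomorphism $B'\to B$ that maps $A_n\cap B'$ onto $W\cap B$ if $B$ is
  ordinary, and onto a half of $B$ otherwise. Indeed, $B'$ can be placed outside
  $A_n$, inside $A_n$, or across the face of $A_n$ that bisects $Q^+$. We choose
  the boxes $B'$ disjoint, and so small that $f_n^{-1}(B')$ has diameter less
  than $2^{-n}$.

  As $m\geq2$, removing disjoint boxes from the interior of $Q^+$ leaves it
  connected. So we can apply the disc theorem to one brick at a time. It extends
  the maps $B'\to B$ to a PL homeomorphism of $Q^+$ that fixes the boundary.
  Together with the identity outside the boxes $Q^+$, this defines a
  homeomorphism $g_n$ of $\R^m$, and we put $f_{n+1}=g_nf_n$.

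  For $k\geq n$, the map $g_k$ preserves each $Q^+$ with $Q\in\cQ_n$ and is the
  identity outside these boxes. The diameters of both $Q^+$ and
  $f_n^{-1}(Q^+)$ tend to zero. Hence $(f_n)$ and $(f_n^{-1})$ converge
  uniformly, and $f=\lim f_n$ is a homeomorphism. The set $W'=f(A_0)$ is thus a
  topological ball and a proper window. It is irredundant, as is every window in
  $\R^m$. It agrees with $W$ outside $\varDelta$ and the corridors. Each $Q^+$
  meets both $W'$ and its complement, so $\varDelta\subseteq\partial W'$. Away
  from $\varDelta$, the boundary of $W'$ is locally polyhedral. So both
  $\partial W$ and $\partial W'$ agree with $\varDelta$ up to null sets.

  \smallskip\noindent\emph{Comparison of boundary patterns.}
  We verify the hypotheses of Lemma~\ref{l.patterns} with $r=2m$. They are
  invariant under $\varGamma$, so it suffices to consider
  $t\in D_0\cap\varDelta$ such that $t+\varGamma$ avoids
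  $(\partial W\cup\partial W')\setminus\varDelta$. Let
  $E\subseteq\Lambda_t(\varDelta)$ be finite. For large $n$, if $t\in Q\in\cQ_n$,
  the sets $Q+l^\star$ with $l\in E$ are distinct members of $\cQ_n$, by
  Lemma~\ref{l.towers}(ii).

  Let $t'\in Q\setminus\varDelta$, and let $k\geq n$ be maximal such that $t'$
  lies in a member of $\cQ_k$. The points $t'+l^\star$ with $l\in E$ then have
  the same relative position in distinct members of $\cQ_k$, and they lie in no
  member of $\cQ_{k+1}$. So they can only meet corridors of the generations $k$
  and $k+1$. Those in corridors of generation $k+1$ have the same position
  relative to distinct members of $\cQ_{k+1}$, because the
  $d_{k+1}$-neighbourhoods are disjoint. By (C1), the functions $1_W$ and
  $1_{W'}$ therefore differ in at most $2m$ of these points. Each element of the
  fibre of $X_{W'}$ over $t$ is a limit along points $t'\to t$ that are generic
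  for both windows. Passing to a subsequence along which $\Lambda_{t'}(W)$
  converges too, we see that each element of $\cP_{W'}(t)$ differs from an
  element of $\cP_W(t)$ in at most $2m$ points.

  Conversely, take an element of $\cP_W(t)$. By \eqref{e.fibre}, its restriction
  to $E$ equals $(1_W(t'+l^\star))_{l\in E}$ for all $t'$ in a non-empty open
  subset of $Q$. This subset meets the background or a frozen child of some cube
  of a generation $k\geq n$ inside $Q$, and the pattern is constant on that
  region. By (C2), the region contains a non-empty open set of $t'$ for which
  all $t'+l^\star$ avoid all corridors. There, $W'$ shows the same pattern. As
  $E$ is arbitrary and $Q$ is arbitrarily small, compactness gives
  $\cP_W(t)\subseteq\cP_{W'}(t)$.

  Lemma~\ref{l.patterns} now yields $\cM(X_{W'})\cong\cM(X_W)$. If $W$ is the
  full window from Remark~\ref{r.full}, the last inclusion shows that $W'$ is
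  full as well.
\end{proof}

\section{Consequences for irregular model sets}\label{s.cons}

In this section, we fix an aperiodic CPS and a number $0<b<\theta(H)$. If
$H=\R^m$ with $m\geq2$, all windows below can be chosen as topological balls,
by Theorem~\ref{t.main}(c).

\begin{cor}\label{c.jk}
  Let $(X,\nu)$ be an ergodic system over $\T$. The following statements are
  equivalent.
  \begin{enumerate}
  \item[(i)] There is a proper irredundant window $W$ with
    $\theta(\partial W)=b$ such that $X_W$ is uniquely ergodic and isomorphic to
    $(X,\nu)$ over $\T$.
  \item[(ii)] $h(\nu)<b\log2$.
  \end{enumerate}
\end{cor}

\begin{proof}
  For a full window, the maps $z\mapsto\Lambda_z(\inte(W))$ and
  $z\mapsto\Lambda_z(W)$ give two different invariant measures. So (i) implies
  (ii) by Theorem~\ref{t.main}(b). Assume (ii), and choose $D$ with
  $\theta(D)>b$. The transfer $(X',\nu')$ is ergodic with entropy less than
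  $\log2$. By Krieger's theorem \cite{Kr}, it has a generator with two elements,
  so it is isomorphic over $\varOmega$ to an ergodic measure on $Z$. By
  Lemma~\ref{l.transfer}, $(X,\nu)$ is isomorphic over $\T$ to an ergodic
  measure on $Y_{\overline D}$. This measure forms a closed face, to which
  Theorem~\ref{t.main}(a) applies.
\end{proof}

\begin{cor}\label{c.simplex}
  Let $\mathcal{K}$ be a metrisable Choquet simplex, and let
  $u\colon\mathcal{K}\to[0,b\log2)$ be affine and upper semicontinuous. Then
  there are a proper irredundant window $W$ with $\theta(\partial W)=b$ and an
  affine homeomorphism $\mathcal{K}\to\cM(X_W)$ that turns $u$ into the entropy
  function.
\end{cor}

\begin{proof}
  Fix a real number $\beta$ with $b<\beta\leq\theta(H)$. Downarowicz and Serafin
  \cite{DS} showed that every non-negative, affine and upper semicontinuous real
  function on a metrisable Choquet simplex is the entropy function of a Toeplitz
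  flow over a finite alphabet. Apply this to $u/\beta$. The invariant measures
  of the flow form a closed face of some $\cM(Z_\cA)$. Now use
  Theorem~\ref{t.toeplitz} with $c=b/\beta$, followed by
  Theorem~\ref{t.transfer}.
\end{proof}

For $G=\Z^d$ or $\R^d$, and in particular for every aperiodic Euclidean scheme,
we also obtain the following.
\begin{itemize}
\item The topological entropies of the minimal hulls of proper windows with
  boundary measure $b$ fill the interval $[0,b\log2]$. All values except the
  largest occur for uniquely ergodic hulls, and the largest never does.
\item Every countable group of characters of $G$ that contains the eigenvalues
  of $\T$ is the spectrum of a uniquely ergodic hull with pure point spectrum
  and boundary measure $b$. To see this, apply Corollary~\ref{c.jk} to the
  corresponding group rotation.
\item The product of $\T$ with any non-trivial weakly mixing action of entropy
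  less than $b\log2$ occurs as a uniquely ergodic hull. Its diffraction measure
  has a non-zero continuous part, since pure point diffraction is equivalent to
  pure point dynamical spectrum \cite{BL}. The diffraction is absolutely
  continuous with respect to the maximal spectral type. So this part is
  absolutely continuous if the weakly mixing action has Lebesgue spectrum, and
  singular continuous if that action has singular spectrum.
\end{itemize}

\begin{remark}
  Theorem~\ref{t.transfer} cannot be strengthened to a conjugacy, because the
  maximal equicontinuous factor of $X_W$ is always $\T$. In
  Theorem~\ref{t.main}(c), the condition $m\geq2$ is needed, as intervals are
  regular. Finally, our results prescribe the invariant measures up to
  isomorphism. They do not determine which diffraction measures occur.
  \exend
\end{remark}

\end{document}
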